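\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\rest}[1]{_{|#1}}
\newcommand{\nnv}[1]{\ensuremath{\mathrm{#1}^-}}
\newcommand{\BPHP}{\mathrm{BPHP}}
\newcommand{\goes}[2]{(#1{\rightarrow}#2)}
\newcommand{\avoids}[2]{(#1{\nrightarrow}#2)}

\begin{document}

\title[Direct arguments for DRAT without new variables]
{Direct Arguments for DRAT and Propagation Redundancy\\ Without New Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss and Thapen proved that \nnv{DRAT} simulates \nnv{DPR}, where the
superscript means that refutations may use only the variables of the input.
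The known proofs make room for an auxiliary variable by eliminating an input
variable and restoring it afterwards. We give a direct proof, which has no
auxiliary variable and eliminates none. It takes the disjunction of the formula
with its restriction under the witness, and then adds the literals of the witness
one by one. The method extends to Chi's recent simulation of \nnv{DSR}.

We also give a short proof of the exponential separation of \nnv{RAT} from
\nnv{DRAT} and \nnv{SPR}, again due to Buss and Thapen. It uses no translation
into resolution, no games and no probability, and improves their lower bound for
the bit pigeonhole principle from $2^{n/60}$ to $2^{n/30}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A SAT solver that answers ``unsatisfiable'' is expected to supply a proof which
can be checked independently. The usual format for this is DRAT~\cite{WHH14}.
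Its main rule, RAT~\cite{JHB12}, may add a clause which is not implied by the
current formula, provided that an assignment satisfying the formula but not the
clause can be repaired by flipping one specified variable. The rules SPR and
PR~\cite{HKB20} allow the repair to overwrite many variables at once, and the rule
SR~\cite{BT21} allows it to apply a substitution. With new variables, even the
weaker blocked clause rule BC simulates extended resolution~\cite{Kul99}. So to
tell these rules apart one forbids new variables, which is indicated by a
superscript~``$-$''. The prefix D indicates that clauses may be deleted.

Buss and Thapen~\cite{BT21} showed that, with deletion, overwriting many variables
is no more powerful than flipping one: \nnv{DRAT} simulates \nnv{DPR}. They also
showed that without deletion it is exponentially more powerful. This paper gives
simpler, self-contained proofs of both theorems. The theorems themselves are not
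new, apart from a constant in the second.

Section~\ref{sec:sim} proves the simulation. The proof in~\cite{BT21} starts from
a five-step construction of Heule and Biere~\cite{HB18}, which simulates a PR
inference using one additional variable. To find such a variable, it puts the
inference into a normal form, removes an input variable by Davis--Putnam
elimination, checks that the normal form survives this, and finally reconstructs
the clauses that were removed. Chi~\cite{Chi26} recently strengthened the theorem
from \nnv{DPR} to \nnv{DSR}. That proof also frees a variable by Davis--Putnam
elimination and uses it as a switch between two copies of the formula. We show
that no switch is needed. If we simply multiply out the disjunction of the two
copies, the whole simulation comes down to one check that a resolvent is subsumed
(Lemma~\ref{lem:literal}).

Section~\ref{sec:upper} recalls, for completeness, the short \nnv{SPR} refutations
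of the bit pigeonhole principle from~\cite{BT21}.

Section~\ref{sec:lower} proves the lower bound for \nnv{RAT}. The proof
in~\cite{BT21} converts narrow RAT inferences into narrow resolution derivations,
bounds resolution width through a Prover--Adversary game, and passes from width to
size by a random restriction and a Chernoff bound. Yolcu's lower bound for
set-blocked clauses~\cite{Yol24} also goes through resolution width and a random
restriction. We instead look at a single inference, the first whose conclusion is
falsified by a suitable matching, and observe that if its conclusion were narrow
then unit propagation could not even begin.

\subsection{Preliminaries}

Our notation is mostly that of~\cite{BT21}. A set of literals is
\emph{tautological} if it contains some literal $p$ together with its negation
$\ol p$, and otherwise it is a \emph{clause}. The empty clause is $\bot$. We write
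$C\lor D$ for $C\cup D$ when this is a clause, and call it a \emph{weakening}
of~$C$. For sets of clauses $\Phi$ and $\Delta$, let
\[
\Phi\lor\Delta=\{D\cup E : D\in\Phi,\ E\in\Delta,\
   D\cup E\text{ is not tautological}\}.
\]
This is the usual CNF for the disjunction of $\Phi$ and $\Delta$.

We identify a partial assignment $\tau$ with the set of literals it makes true,
and also with the corresponding set of unit clauses. It \emph{satisfies} a clause
if it makes some literal true, and \emph{falsifies} it if it makes every literal
false. The least partial assignment falsifying $C$ is $\ol C$, and the clause
negating $\tau$ is~$\ol\tau$. If $\tau$ does not satisfy~$C$, then $C\rest\tau$ is
$C$ with its false literals removed. The set $\Gamma\rest\tau$ consists of
$C\rest\tau$ for all $C\in\Gamma$ not satisfied by~$\tau$.

A \emph{unit propagation} step derives $D\setminus\{\ol p\}$ from a clause $D$ and
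a unit clause~$p$. We write $\Gamma\vdash_1 C$ if such steps derive $\bot$ from
$\Gamma\cup\ol C$, and $\Gamma\vdash_1\Delta$ if $\Gamma\vdash_1 C$ for all
$C\in\Delta$. In particular $\Gamma\vdash_1 C$ when $C$ is a weakening or a
resolvent of clauses in~$\Gamma$, and adding clauses to $\Gamma$ preserves the
relation. Unit propagation derives every clause of $\Gamma\rest{\ol C}$ from
$\Gamma\cup\ol C$. Hence, whenever $C\cup E$ is not tautological,
\begin{equation}\label{eq:rup}
\Gamma\rest{\ol C}\vdash_1 E \quad\text{implies}\quad \Gamma\vdash_1 C\lor E .
\end{equation}

\subsection{Inference rules and proof systems}

\begin{defi}[\cite{JHB12,Kul99}]
A clause $C$ is \emph{RAT on $p\in C$} with respect to $\Gamma$ if, for each
$G\in\Gamma$ containing $\ol p$, the set $K=C\cup(G\setminus\{\ol p\})$ is
tautological or satisfies $\Gamma\vdash_1K$. It is \emph{BC} if all these sets are
tautological.
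\end{defi}

\begin{defi}[\cite{HKB20}]
A clause $C$ is \emph{PR} with respect to $\Gamma$ if some partial assignment
$\tau$, the \emph{witness}, satisfies $C$ and has
$\Gamma\rest{\ol C}\vdash_1\Gamma\rest\tau$. It is \emph{SPR} if there is a witness
whose domain is the set of variables of~$C$.
\end{defi}

Let R be one of these rules. An R \emph{derivation} is a sequence of sets of
clauses. Each step adds to the current set $\Gamma$ one clause $C$, such that
either $\Gamma\vdash_1C$ or $C$ is R with respect to $\Gamma$; in the second case
the literal or witness is supplied. A DR derivation may also delete any clause.
A \emph{refutation} is a derivation reaching a set that contains~$\bot$. In
\nnv{R} and \nnv{DR} refutations, only variables of the initial set may appear.
One system \emph{simulates} another if refutations in the second can be converted
in polynomial time into refutations of the same set in the first. Systems that
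simulate each other are \emph{equivalent}.

\section{Simulations}\label{sec:sim}

\subsection{\nnv{DRAT} simulates \nnv{DPR}}

The following is Theorem~3.3 of~\cite{BT21}.

\begin{thm}\label{thm:main}
\nnv{DRAT} simulates \nnv{DPR}.
\end{thm}

Every RAT clause is SPR~\cite{HKB20}, and \nnv{DBC} simulates
\nnv{DRAT}~\cite{KRH18}. So it follows, as in~\cite{BT21}, that \nnv{DBC},
\nnv{DRAT}, \nnv{DSPR} and \nnv{DPR} are equivalent. Neither cited fact is used in
the proof of the theorem.

The idea is as follows. Suppose $C$ is PR with respect to $\Gamma$, with
witness~$\tau$. An assignment satisfying $\Gamma$ satisfies either
$\Gamma\cup\{C\}$ or $\Gamma\rest\tau$. The second alternative does not mention the
variables of~$\tau$, so within it we are free to set them one at a time. When all
are set, the second alternative implies the first.

\begin{lem}\label{lem:literal}
Let $\Phi$ and $\Delta$ be sets of clauses, and let $p$ be a literal such that
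$\ol p$ does not occur in~$\Delta$. Then $\Phi\lor(\Delta\cup\{p\})$ can be derived
from $\Phi\lor\Delta$ by at most $|\Phi|$ RAT inferences.
\end{lem}

\begin{proof}
For each $D\in\Phi$ with $\ol p\notin D$, add $D\lor p$ by RAT on~$p$. To check
this, let $G$ be a current clause containing $\ol p$. It is not one of the added
clauses, so it lies in $\Phi\lor\Delta$ and includes some $E\in\Delta$. Since
$\ol p\notin E$, the set $(D\lor p)\cup(G\setminus\{\ol p\})$ includes $D\cup E$.
So it is either tautological or a weakening of the clause
$D\lor E\in\Phi\lor\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $C$ is PR with respect to $\Gamma$, with witness
$\tau=\{p_1,\dots,p_k\}$, and let $\Phi=\Gamma\cup\{C\}$. It is enough to derive
exactly $\Phi$ from $\Gamma$ in DRAT, using only the variables of $\Phi$ and~$\tau$.

\emph{Step 1.} Add every clause $D\lor E$ of $\Phi\lor\Gamma\rest\tau$ by a
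$\vdash_1$ step. If $D\in\Gamma$ this is a weakening, and if $D=C$ it is justified
by the PR condition and~\eqref{eq:rup}. Delete all other clauses.

\emph{Step 2.} Apply Lemma~\ref{lem:literal} to $p_1,\dots,p_k$ in turn. This is
possible because $\ol{p_i}$ does not occur in
$\Gamma\rest\tau\cup\{p_1,\dots,p_{i-1}\}$. We reach
$\Phi\lor(\Gamma\rest\tau\cup\tau)$.

\emph{Step 3.} This set already contains every $D\in\Phi$. Indeed, if $\tau$
satisfies $D$ then $D=D\lor p_i$ for some~$i$. Otherwise $D\neq C$, so
$D\rest\tau\in\Gamma\rest\tau$ and $D=D\lor D\rest\tau$. Delete all clauses
outside~$\Phi$.

There are $O(|\Phi|(|\Phi|+k))$ steps, and they can be written down in polynomial
time.
\end{proof}

The two alternatives come from Heule and Biere~\cite{HB18}, whose additional
variable $x$ records which of them holds. Our clauses are essentially the
resolvents on $x$ of theirs. Chi~\cite[Theorem~4.1]{Chi26} shows in general how to
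replay a derivation with one variable resolved away, at a polynomial cost. The
point here is that these particular resolvents can be derived directly, more
easily than the clauses they come from.

\subsection{Substitutions}

This subsection is not needed elsewhere. It shows that the same lemma handles
substitutions.

A \emph{substitution} $\tau$ maps each variable to a literal or to $0$ or~$1$. It
satisfies a clause $C$ if $\tau(C)$ contains $1$ or is tautological, and otherwise
$C\rest\tau=\tau(C)\setminus\{0\}$. We define $\Gamma\rest\tau$ as before, and
regard a partial assignment as a substitution fixing the unassigned variables.
With $(\sigma\circ\tau)(x)=\sigma(\tau(x))$, the definitions give
$\Gamma\rest{\sigma\circ\tau}=(\Gamma\rest\tau)\rest\sigma$. The rule
SR~\cite{BT21} is the rule PR with a substitution as the witness.

\begin{thm}[\cite{Chi26}]\label{thm:SR}
\nnv{DRAT} simulates \nnv{DSR}.
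\end{thm}

Our proof gives a polynomial of higher degree than the one in~\cite{Chi26}.

\begin{lem}\label{lem:subst}
Let the sets of clauses $\Phi,\Delta$ and the substitution $\tau$ be over a finite
set $V$ of at least two variables. A DRAT derivation of $\Phi\lor\Delta$ from
$\Phi\lor\Delta\rest\tau$, using only variables in~$V$, can be constructed in
polynomial time.
\end{lem}

\begin{proof}
\emph{Case 1: $\tau$ is a partial assignment.} Use Lemma~\ref{lem:literal}
repeatedly to reach $\Phi\lor(\Delta\rest\tau\cup\tau)$. Every clause of
$\Phi\lor\Delta$ is a weakening of a clause in this set. Add these weakenings and
delete the rest.

\emph{Case 2: $\tau$ is local.} By this we mean that $\tau$ maps two variables
$x,y$ into $\{0,1,x,\ol x,y,\ol y\}$ and fixes all others. Let
$\sigma_1,\dots,\sigma_4$ be the assignments to $x,y$. Each
$\rho_i=\sigma_i\circ\tau$ is a partial assignment. Let
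\[
\Psi=\Phi\lor\Delta\rest{\rho_1}\lor\dots\lor\Delta\rest{\rho_4},
\]
noting that $\lor$ is associative and commutative. For each $K\in\Psi$ and
each~$i$, there are $D\in\Phi$ and $E\in\Delta\rest\tau$ with
$K\supseteq D\cup E\rest{\sigma_i}$. Thus $K\cup\ol{\sigma_i}$ is tautological or a
weakening of $D\lor E$. Add those of the four sets which are clauses, and resolve
them on $x$ and $y$ to get~$K$. After deletions we have~$\Psi$. Four applications
of Case~1 now give $\Phi\lor\Delta\lor\Delta\lor\Delta\lor\Delta$, which contains
$\Phi\lor\Delta$. Delete the rest.

\emph{Case 3: $\tau$ is arbitrary.} For each variable $y$ such that $y$ or $\ol y$
is a value of~$\tau$, choose a variable $r_y$ with $\tau(r_y)\in\{y,\ol y\}$. Let
$\pi$ be a signed permutation of $V$ agreeing with $\tau$ on every~$r_y$. It is a
composition of swaps and sign changes. The substitution $\pi^{-1}\circ\tau$ fixes
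every $r_y$ and sends each other variable to a constant or to a literal of
some~$r_y$, so it can be carried out one variable at a time. Therefore
$\tau=\tau_1\circ\dots\circ\tau_m$ with each $\tau_i$ local and $m\le3|V|$. Use
Case~2 to remove $\tau_1,\dots,\tau_m$ in this order. Each intermediate set
$\Delta\rest{\tau_i\circ\dots\circ\tau_m}$ has at most $|\Delta|$ clauses, so the
total size is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SR}]
An unsatisfiable set in at most one variable is refuted by one $\vdash_1$ step, so
assume there are at least two. Suppose $C$ is SR with respect to $\Gamma$, with
witness~$\tau$, and let $\Phi=\Gamma\cup\{C\}$. Step~1 above still derives
$\Phi\lor\Gamma\rest\tau$, which equals $\Phi\lor\Phi\rest\tau$ since $\tau$
satisfies~$C$. Lemma~\ref{lem:subst} derives $\Phi\lor\Phi$, and deletions
leave~$\Phi$.
\end{proof}

\section{An upper bound for the bit pigeonhole principle}\label{sec:upper}

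Let $n=2^k$ with $k\ge1$. There are pigeons $0,\dots,n$ and holes $0,\dots,n-1$,
and we view holes as $k$-bit strings. Each pigeon has $k$ variables, for the bits
of its hole. Let $\goes xy$ be the partial assignment setting the variables of
pigeon $x$ to the bits of hole~$y$, and let $\avoids xy$ be the clause negating it.
The set $\BPHP_n$ consists of the \emph{axioms}
\[
\avoids xy\lor\avoids{x'}y\qquad\text{for pigeons $x\ne x'$ and holes $y$.}
\]
The next theorem and its construction are from~\cite[Theorem~4.4]{BT21}, which
adapts an argument of~\cite{HKB20}.

\begin{thm}\label{thm:upper}
$\BPHP_n$ has an \nnv{SPR} refutation with $O(n^3)$ steps.
\end{thm}

\begin{proof}
In order of increasing $m$, add the clauses
$C_{m,x,y}=\avoids my\lor\avoids xm$ for $m<x\le n$ and $m<y<n$. The negation of
this clause is $\alpha=\goes my\cup\goes xm$, and the witness is
$\tau=\goes mm\cup\goes xy$. The axioms restrict to the same set under $\alpha$
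and~$\tau$, by the symmetry between pigeons $m$ and~$x$. Now consider
$C_{m',x',y'}$ with $m'\le m$. If $m'=m$, then $\tau$ satisfies it, since
$y'\neq m$. If $m'<m$ and $x'\in\{m,x\}$, then $\tau$ satisfies it, since $\tau$
does not use hole~$m'$. Otherwise neither $\alpha$ nor $\tau$ affects it. So
$\tau$ satisfies $C_{m,x,y}$, and the current set $\Gamma$ has
$\Gamma\rest\tau\subseteq\Gamma\rest\alpha$, as required.

Next derive $\avoids xm$ for all $x>m$, by induction on $m<n$. For every hole $y$
we have $\avoids my\lor\avoids xm$ or a subclause of it: by induction if $y<m$, as
an axiom if $y=m$, and as $C_{m,x,y}$ if $y>m$. Resolving on the variables of
pigeon $m$ gives $\avoids xm$. Finally the clauses $\avoids nm$ for $m<n$ resolve
to~$\bot$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Throughout this section, $\Pi$ is a \nnv{DRAT} refutation of $\BPHP_n$ that deletes
no axiom. In particular it may be any \nnv{RAT} refutation. Since there are no new
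variables, every literal in $\Pi$ belongs to a pigeon. A clause \emph{mentions} the
pigeons that its literals belong to.

A \emph{matching} is a union of assignments $\goes xy$ with distinct pigeons and
distinct holes. No matching falsifies an axiom. The following observation drives
both the width bound and the size bound.

\begin{fact}\label{fact:pair}
Let $\beta$ be a matching of fewer than $n/2$ pigeons, and let $x$ be a pigeon
outside it. There are two matchings extending $\beta$ to $x$ such that each literal
of $x$ is true in one and false in the other.
\end{fact}

\begin{proof}
The holes form $n/2$ pairs of bitwise complementary strings, and $\beta$ leaves
some pair unused.
\end{proof}

In the next proof, the choice of the axiom against which a RAT inference is tested
is taken from~\cite[Theorem~5.3]{BT21}.

\begin{lem}\label{lem:wide}
Let $\rho$ be a matching of $m$ pigeons. Some clause in $\Pi$ is not satisfied by
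$\rho$ and mentions at least $n/2-m-1$ pigeons outside~$\rho$.
\end{lem}

\begin{proof}
Let $C$ be the first clause in $\Pi$ which is falsified by some matching
$\beta\supseteq\rho$. It exists because $\Pi$ contains~$\bot$, and clearly $\rho$
does not satisfy it. It is not an axiom, so it is inferred from a set $\Gamma$ of
earlier clauses. We may drop from $\beta$ every pigeon that is neither in $\rho$
nor mentioned by~$C$. So if $C$ is not as required, $\beta$ has at most $n/2-2$
pigeons.

We first find a matching $\beta'\supseteq\beta$, with at most one more pigeon, that
falsifies a clause $K$ with $\Gamma\vdash_1K$. If $C$ comes from a $\vdash_1$ step,
take $K=C$ and $\beta'=\beta$. Otherwise $C$ is RAT on a literal $p$ of some
pigeon~$x$. Let $y$ be the hole of $x$ under $\beta$, with the bit corresponding to
$p$ flipped. Let $x'$ be the pigeon that $\beta$ sends to~$y$ or, if there is none,
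any pigeon outside~$\beta$. Put $\beta'=\beta\cup\goes{x'}y$. The axiom
$G=\avoids xy\lor\avoids{x'}y$ is in $\Gamma$ and contains $\ol p$, and $\beta'$
falsifies all its other literals. Thus $\beta'$ falsifies
$K=C\cup(G\setminus\{\ol p\})$. So $K$ is not tautological, and $\Gamma\vdash_1K$.

Call a clause \emph{safe} if $\beta'$ satisfies it or leaves at least two of its
literals unassigned. Every clause of $\Gamma$ is safe. For otherwise $\beta'$, or
an extension of it given by Fact~\ref{fact:pair}, would falsify a clause earlier
than~$C$. The unit clauses in $\ol K$ are also safe. Unit propagation preserves
safety, since a safe unit clause is true under $\beta'$ and so removes only a false
literal. But $\bot$ is not safe, contradicting $\Gamma\vdash_1K$.
\end{proof}

We now choose $\rho$ greedily, in the manner of~\cite{CEI96,BP96}. The result is
Theorem~5.4 of~\cite{BT21}, with $30$ in place of~$60$.

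\begin{thm}\label{thm:lower}
Every \nnv{DRAT} refutation $\Pi$ of $\BPHP_n$ that deletes no axiom contains at
least $2^{n/30}$ distinct clauses.
\end{thm}

\begin{proof}
Since $\Pi$ contains an axiom and $\bot$, we may assume $n\ge32$. For a
matching~$\rho$, let $W(\rho)$ be the set of clauses in $\Pi$ that are not
satisfied by $\rho$ and mention at least $n/4$ pigeons outside~$\rho$. Extending
$\rho$ can only shrink this set.

Suppose $\rho$ has fewer than $n/2$ pigeons. By averaging, some pigeon $x$ outside
$\rho$ is mentioned by at least a fraction $\frac{n/4}{n+1}\ge\frac29$ of
$W(\rho)$. One of the two extensions $\rho'$ in Fact~\ref{fact:pair} satisfies at
least half of these clauses, so $|W(\rho')|\le\frac89|W(\rho)|$.

Start from the empty matching and extend it in this way $n/4-1$ times. By
Lemma~\ref{lem:wide}, the final matching $\rho$ has $W(\rho)\ne\emptyset$. As
$(9/8)^6>2$, we get
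\[
|W(\emptyset)|\ \ge\ (9/8)^{n/4-1}\ \ge\ 2^{(n-4)/24}\ \ge\ 2^{n/30}.\qedhere
\]
\end{proof}

\begin{cor}[{\cite[Corollary~5.5]{BT21}}]
The sets $\BPHP_n$ have polynomial size refutations in \nnv{SPR} and in \nnv{DRAT},
but need exponential size in \nnv{RAT}. So \nnv{RAT} simulates neither system.
\end{cor}

\begin{proof}
The upper bounds follow from Theorems~\ref{thm:upper} and~\ref{thm:main}, and the
lower bound from Theorem~\ref{thm:lower}.
\end{proof}

\section{Open problems}

Like the earlier simulations without new variables, ours may spend quadratically
many steps on one PR inference. We do not know whether this is necessary. It also
relies on deletion in Steps~1 and~3, so it does not show whether \nnv{SPR}
simulates \nnv{PR}.

The proof of Lemma~\ref{lem:wide} depends on the fact that a RAT inference moves
only one pigeon, which can therefore be made to collide with another. An SPR
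inference can exchange two pigeons, and we know of no superpolynomial lower bound
for \nnv{SPR}. The question from~\cite{BT21} of whether \nnv{DPR} simulates
extended resolution also remains; see~\cite{Chi26} for an equivalent formulation.

\end{document}
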